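\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\prd}{prd}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\FI}{{\mathcal{FI}}}
\newcommand{\FS}{{\mathcal{FS}}}
\newcommand{\OI}{{\mathcal{OI}}}
\newcommand{\wA}{{\widetilde{A}}}
\newcommand{\wI}{{\widetilde{I}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cov}[1]{A^{\langle #1\rangle}}

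\title{On $d$-step central stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan and Li proved that if a category is generated in degree $1$ and its relations are generated in degrees at most $d$, then its modules presented in finite degrees are $d$-step centrally stable. We give a necessary and sufficient condition for $d$-step central stability, with the exact stable range and with no hypothesis on generators or relations. The converse of the theorem of Gan and Li holds when the stable range is prescribed and fails otherwise, and no algorithm decides whether its conclusion holds. For twisted commutative algebras over a field, we compute the least possible $d$ for each module; it does not depend on the degrees of the relations.
\end{abstract}

\maketitle

\section{Introduction}

Fix a nonzero commutative ring $R$. Consider an $R$-linear category whose objects are the non-negative integers and which has no nonzero morphisms $m\to n$ for $m>n$. We write $A$ for its category algebra, and give a morphism $m\to n$ the degree $n-m$. An $R$-linear functor from this category to $R$-modules is the same thing as a graded $A$-module $V=\bigoplus_n V_n$. The basic example comes from the category $\FI$ of finite sets and injections, for which $V_n$ is a representation of the symmetric group $S_n$.

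Putman \cite{Putman} called a sequence of representations of symmetric groups centrally stable if, for large $n$, the representation $V_n$ is obtained from $V_{n-2}\to V_{n-1}$ by a universal construction. Church, Ellenberg, Farb, and Nagpal \cite{CEFN} established this for finitely generated $\FI$-modules over a noetherian ring, and Church and Ellenberg \cite{CE} for $\FI$-modules presented in finite degrees. Putman and Sam \cite{PS} treated complemented categories which have the noetherian property.

Gan and Li \cite{GL} formulated the notion for an arbitrary $A$. They call $V$ \emph{$d$-step centrally stable} if, for all large $N$, the truncation $\bigoplus_{n>N-d}V_n$ is the left Kan extension of the restriction of $V$ to the $d$ objects $N-d+1,\ldots,N$. They proved that $V$ is presented in finite degrees exactly when it is the left Kan extension from the objects $0,\ldots,N$ for large $N$ \cite[Theorem 3.2]{GL}. Then, discarding the objects $0,\ldots,N-d$ one at a time, they obtained the following result \cite[Theorem 4.5]{GL}: if $A$ is generated in degree $1$ and its ideal of relations is generated in degrees $\leqslant d$, then
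\begin{equation}\label{conclusion}
\mbox{every module presented in finite degrees is $d$-step centrally stable.}
\end{equation}

The later work known to us concerns categories built from a braided monoidal groupoid. For these, Patzt \cite[Theorem A]{Patzt} showed that a connectivity hypothesis, called H3, makes presentation in finite degrees equivalent to a coequalizer form of Putman's condition, and he extended this equivalence to higher syzygies. See \cite{MPP, RW} for further developments in that setting.

The first goal of this paper is to determine exactly which modules are $d$-step centrally stable, for every $A$ and $d$. Let $\cov{d}$ be the algebra defined by the generators and relations of $A$ of degrees $\leqslant d$. When $A$ is generated in degrees $\leqslant d$, our answer is:
\begin{equation}\label{answer}
\begin{array}{c}
\mbox{$V$ is $d$-step centrally stable if and only if}\\
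\mbox{it is presented in finite degrees as an $\cov{d}$-module.}
\end{array}
\end{equation}
Moreover, stability begins precisely at the presentation degree of $V$ over $\cov{d}$. For general $A$ there is one more explicit condition (Theorem \ref{main}).

The second goal is to settle the converse of the theorem of Gan and Li. If stability is required to begin at the presentation degree over $A$, then \eqref{conclusion} is equivalent to $A=\cov{d}$ (Theorem \ref{converse}). Without this requirement the converse is false. For $A$ generated in degrees $\leqslant d$, the exact condition for \eqref{conclusion} is that the kernel of $\cov{d}\to A$ be generated in finite degrees as a \emph{left} ideal, at each source object (Theorem \ref{criterion}). This condition cannot be replaced by a finite test: for each $d\geqslant 2$, the statement \eqref{conclusion} is undecidable for the categories of finitely presented homogeneous monoids (Theorem \ref{undecidable}).

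The third goal is to find the optimal $d$ for twisted commutative algebras, whose relations may have arbitrarily large degree \cite[Remark 5.5]{GL}. Let $E$ be such an algebra over a field. Let $V$ be an $E$-module which is nonzero in infinitely many degrees and is $r$-step centrally stable for some $r$. We prove (Theorem \ref{exact}):
\begin{equation}\label{formula}
\mbox{$V$ is $d$-step centrally stable if and only if $d\geqslant g+h$.}
\end{equation}
Here $g$ is the top degree of a minimal generator of $E$, and $h\leqslant g$ is the least positive integer such that $V_n=E_1V_{n-1}+\cdots+E_hV_{n-h}$ for large $n$. The bound $g+h$ is sufficient over any ring and for any braided monoidal groupoid. Its classical antecedent is the theorem of Eisenbud and Goto \cite{EG} that high truncations of finitely generated graded modules over a polynomial ring have linear resolutions; see \cite{BE} for weighted polynomial rings.

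\subsection*{Outline of the paper}
Section \ref{generalities} fixes the notation, rewrites $d$-step central stability one degree at a time, and constructs $\cov{d}$.

Section \ref{d-step} proves \eqref{answer} and the two characterizations of \eqref{conclusion}. It also shows that if $A$ is generated in degree $1$, then only the first and the last of the $d$ objects are needed.

Section \ref{tca} proves \eqref{formula}. For the categories studied by Patzt, it gives a condition on the automorphism groups which is equivalent to \eqref{conclusion}.

Section \ref{conditions} puts our criteria in combinatorial form and proves the undecidability theorem. It ends with a noetherian category whose constant module is not $d$-step centrally stable for any $d$.

\section{Generalities}\label{generalities}

\subsection{Notations and definitions}
Let $\Z_+$ be the set of non-negative integers, and let $d\geqslant 1$. By a \emph{category algebra} we mean the algebra $A=\bigoplus_{m,n}A(m,n)$ of an $R$-linear category with set of objects $\Z_+$, where $A(m,n)=\Hom(m,n)$ is zero for $m>n$. If $e_n$ is the identity morphism of $n$, then $A(m,n)=e_nAe_m$. We put $A_k=\bigoplus_m A(m,m+k)$.

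All modules are graded left modules $V=\bigoplus_n V_n$, where $V_n=e_nV$. We write $V_{\geqslant M}$ for the submodule $\bigoplus_{n\geqslant M}V_n$. For $s<0$ we set $e_s=0$ and $V_s=0$. The symbol $[M,N]$ denotes an interval of integers.

For a finite set $S$ of integers, let
\[
L_SV=Ae\otimes_{eAe}eV\quad\mbox{ where } e=\sum_{s\in S}e_s.
\]
Explicitly,
\begin{equation}\label{explicit}
(L_SV)_n=\Big(\bigoplus_{s\in S}A(s,n)\otimes_R V_s\Big)\Big/\big\langle ab\otimes v-a\otimes bv\big\rangle,
\end{equation}
where $a\in A(t,n)$, $b\in A(s,t)$, $v\in V_s$, and $s,t\in S$. The functor $L_S$ is right exact and commutes with direct sums. The natural map $\ep:L_SV\to V$ is bijective in the degrees belonging to $S$.

We say that $V$ is \emph{presented on $S$} if it is the cokernel of a map between direct sums of modules $Ae_s$ with $s\in S$. The following fact from Morita theory is the basis of \cite[Section 3]{GL}.

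\begin{lemma}\label{morita}
The module $L_SV$ is presented on $S$. The map $\ep:L_SV\to V$ is an isomorphism if and only if $V$ is presented on $S$.
\end{lemma}
\begin{proof}
For the first statement, apply $Ae\otimes_{eAe}(-)$ to a free presentation of $eV$. The map $\ep$ is an isomorphism for $Ae_s$ with $s\in S$, and so, by right exactness, for every module presented on $S$.
\end{proof}

The \emph{presentation degree} $\prd_A(V)$ is the least $N\in\Z_+$ such that $V$ is presented on $[0,N]$, or $\infty$ if there is none. If it is finite, $V$ is \emph{presented in finite degrees}.

\begin{definition}
Let $N_0\in\Z_+$. A module $V$ is \emph{$d$-step centrally stable from $N_0$} if
\[
\ep: L_{[N-d+1,N]}V\longrightarrow V_{\geqslant N-d+1}
\]
is an isomorphism for all $N\geqslant N_0$. It is \emph{$d$-step centrally stable} if this holds for some $N_0$. We call $A$ \emph{$d$-stable} if it satisfies \eqref{conclusion}.
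\end{definition}

Since $L_{[M,N]}V=L_{[M,N]}(V_{\geqslant M})$, Lemma \ref{morita} shows that this map is an isomorphism as soon as its source and target are isomorphic. So the definition agrees with \cite[Definition 2.3]{GL}.

\subsection{Inductive descriptions}
For $k,n\in\Z_+$, put
\[
C^k_n(V)=(L_{[n-k,n-1]}V)_n.
\]
There are natural maps
\[
0=C^0_n(V)\longrightarrow C^1_n(V)\longrightarrow\cdots\longrightarrow C^n_n(V)=C^{n+1}_n(V)=\cdots,
\]
which are compatible with the maps $\ep^k_n:C^k_n(V)\to V_n$ given by $\ep$. Part (i) of the next lemma is standard; compare \cite{CEFN} and \cite[Section 6]{Patzt}.

\begin{lemma}\label{inductive}
Let $V$ be a module, and let $N,N_0\in\Z_+$.

(i) One has $\prd_A(V)\leqslant N$ if and only if $\ep^n_n$ is bijective for all $n>N$.

(ii) For $M\leqslant N$, the map $L_{[M,N]}V\to V_{\geqslant M}$ is an isomorphism if and only if $\ep^{n-M}_n$ is bijective for all $n>N$.

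(iii) The module $V$ is $d$-step centrally stable from $N_0$ if and only if $\ep^k_n$ is bijective whenever $k\geqslant d$ and $n-k>N_0-d$.
\end{lemma}
\begin{proof}
Let $U=L_{[0,N]}V$. The map $U\to V$ is bijective in degrees $\leqslant N$. Let $n>N$, and suppose that it is bijective in degrees $<n$. Then $C^n_n(V)\cong C^n_n(U)\cong U_n$, where the second isomorphism holds because $U$ is presented on $[0,n-1]$. Thus $U_n\to V_n$ is bijective if and only if $\ep^n_n$ is. This proves (i) by induction.

By \eqref{explicit}, we have $L_{[0,N]}(V_{\geqslant M})=L_{[M,N]}V$ and $C^n_n(V_{\geqslant M})=C^{n-M}_n(V)$. So (ii) is (i) applied to $V_{\geqslant M}$. For (iii), put $M=N-d+1$ and $k=n-M$.
\end{proof}

By (iii), a $d$-step centrally stable module is also $(d+1)$-step centrally stable.

\subsection{The truncated cover}
For $m<n$, put
\[
D(m,n)=C^{n-m-1}_n(Ae_m).
\]
This module is spanned by the tensors $a\otimes b$ with $a\in A(s,n)$, $b\in A(m,s)$, and $m<s<n$. Let $\mu_{m,n}:D(m,n)\to A(m,n)$ be the composition map, and let $Q(m,n)$ be its cokernel, the module of indecomposable morphisms. Both $D(m,n)$ and $Q(m,n)$ are right $A(m,m)$-modules.

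\begin{definition}
The algebra $A$ is \emph{generated} (respectively, \emph{presented}) \emph{in degrees $\leqslant d$} if $\mu_{m,n}$ is surjective (respectively, bijective) whenever $n-m>d$.
\end{definition}

Let $\cov{d}$ be the quotient of the tensor algebra of the $A_0$-bimodule $A_1\oplus\cdots\oplus A_d$ by the relations
\begin{equation}\label{cover relations}
a\otimes b=ab\qquad (a\in A_i,\ b\in A_j,\ i,j\geqslant 1,\ i+j\leqslant d).
\end{equation}
This is a category algebra. It has a natural homomorphism to $A$, through which we regard $A$-modules as $\cov{d}$-modules. The construction is modelled on the quadratic part of a graded algebra \cite{PP}.

\begin{lemma}\label{cover}
The map $\cov{d}\to A$ is bijective in degrees $\leqslant d$, and $\cov{d}$ is presented in degrees $\leqslant d$. The algebra $A$ is generated (respectively, presented) in degrees $\leqslant d$ if and only if $\cov{d}\to A$ is surjective (respectively, bijective).
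\end{lemma}
\begin{proof}
Let $B=\cov{d}$. For $k\leqslant d$, the map $A_k\to B_k$ is surjective by \eqref{cover relations}, and its composite with $B_k\to A_k$ is the identity.

A monomial $a_1\otimes\cdots\otimes a_p$ in $B(m,n)$ with $n-m>d$ has $p\geqslant 2$. Send it to $(a_1\cdots a_j)\otimes(a_{j+1}\cdots a_p)$ in the module $D(m,n)$ of $B$; this element is independent of $j\in[1,p-1]$. The rule respects \eqref{cover relations}: two adjacent factors of total degree $\leqslant d$ do not exhaust the monomial, so we can choose $j$ without separating them. We obtain an inverse to the map $\mu_{m,n}$ of $B$.

The last statement follows by induction on $n-m$, since $D(m,n)$ involves only morphisms of degrees $<n-m$.
\end{proof}

\begin{remark}\label{comparison}
Suppose that $A$ is generated in degree $1$. As in \cite{GL}, write $A=\wA/\wI$, where $\wA=\cov{1}$ is the tensor algebra of $A_1$ over $A_0$. The quotient of $\wA$ by the ideal generated by the elements of $\wI$ of degrees $\leqslant d$ agrees with $A$ in degrees $\leqslant d$. It therefore has natural maps to and from $\cov{d}$, and these are mutually inverse. Hence the hypothesis of \cite[Theorem 4.5]{GL} says that $A$ is generated in degree $1$ and presented in degrees $\leqslant d$.
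\end{remark}

\section{{\it d}-step central stability}\label{d-step}

\subsection{Key lemma}
In \cite[Lemma 4.6]{GL}, the hypothesis on relations is used to show that discarding the lowest object has no effect. The next lemma computes the effect in general.

\begin{lemma}\label{key}
Let $1\leqslant k\leqslant n$ and $s=n-k$. For every module $V$, the square
\[
\xymatrix@C=3.5em{
D(s,n)\otimes_{A(s,s)}V_s \ar[r]^-{\mu_{s,n}\otimes 1}\ar[d]_{\theta} & A(s,n)\otimes_{A(s,s)}V_s\ar[d]\\
C^{k-1}_n(V)\ar[r] & C^k_n(V)
}
\]
is a pushout, where $\theta(a\otimes b\otimes v)=a\otimes bv$. Consequently, the bottom map has cokernel $Q(s,n)\otimes_{A(s,s)}V_s$ and kernel $\theta(\ker(\mu_{s,n}\otimes 1))$. It is bijective if $\mu_{s,n}$ is bijective.
\end{lemma}
\begin{proof}
By \eqref{explicit}, one obtains $C^k_n(V)$ from $C^{k-1}_n(V)$ by adjoining the summand $A(s,n)\otimes_RV_s$ and imposing the relations $ab\otimes v=a\otimes bv$ for $v\in V_s$, $b\in A(s,t)$, $a\in A(t,n)$, and $s\leqslant t<n$. The relations with $t=s$ turn the new summand into $A(s,n)\otimes_{A(s,s)}V_s$. Those with $t>s$ identify $\mu_{s,n}\otimes 1$ with $\theta$.
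\end{proof}

\subsection{Central stability and presentation over the cover}
We can now prove the main theorem.

\begin{theorem}\label{main}
Let $A$ be any category algebra, let $B=\cov{d}$, and let $N_0\in\Z_+$. An $A$-module $V$ is $d$-step centrally stable from $N_0$ if and only if the following two conditions hold:

(a) $\prd_B(V)\leqslant N_0$;

(b) $Q(s,n)\otimes_{A(s,s)}V_s=0$ for all $s,n\in\Z_+$ with $s>N_0-d$ and $n>s+d$.
\end{theorem}
\begin{proof}
By Lemma \ref{inductive}(iii), $V$ is $d$-step centrally stable from $N_0$ if and only if, for each $n>N_0$, the maps $\ep^k_n$ with $d\leqslant k<n-N_0+d$ are bijective. If a bijection factors as a surjection followed by another map, then both factors are bijective. So this condition is equivalent to the following two:
\begin{itemize}
\item[(a$'$)] $\ep^d_n$ is bijective for all $n>N_0$;
\item[(b$'$)] $C^{k-1}_n(V)\to C^k_n(V)$ is surjective whenever $d<k<n-N_0+d$.
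\end{itemize}
Lemma \ref{key}, with $s=n-k$, shows that (b$'$) is equivalent to (b).

The description \eqref{explicit} of $C^d_n(V)$ uses only morphisms of degrees $\leqslant d$. Hence $\ep^d_n$ is the same over $A$ and over $B$. Over $B$, the maps $C^{k-1}_n(V)\to C^k_n(V)$ are bijective for all $k>d$, by Lemmas \ref{cover} and \ref{key}. Thus $\ep^d_n$ is identified with the map $\ep^n_n$ formed over $B$. By Lemma \ref{inductive}(i), condition (a$'$) is equivalent to (a).
\end{proof}

\begin{corollary}\label{generated case}
Suppose that $A$ is generated in degrees $\leqslant d$, and let $B=\cov{d}$. The following are equivalent:

(i) $V$ is $d$-step centrally stable from $N_0$;

(ii) $\ep^d_n$ is bijective for all $n>N_0$;

(iii) $\prd_B(V)\leqslant N_0$.
\end{corollary}
\begin{proof}
Condition (b) holds automatically, and (ii) and (iii) are (a$'$) and (a).
\end{proof}

\subsection{Ideal of relations}
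We first prove the converse with a prescribed range. For $A$ generated in degree $1$, the implication (i)$\Rightarrow$(ii) below is \cite[Theorem 4.5]{GL}; the range is implicit in the proof given there.

\begin{theorem}\label{converse}
For any category algebra $A$, the following are equivalent:

(i) $A$ is presented in degrees $\leqslant d$;

(ii) every module $V$ presented in finite degrees is $d$-step centrally stable from $\prd_A(V)$;

(iii) for every $m$, the module $Ae_m$ is $d$-step centrally stable from $m+d$.
\end{theorem}
\begin{proof}
If (i) holds, then $A=\cov{d}$, and (ii) follows from Corollary \ref{generated case}. Since $\prd_A(Ae_m)\leqslant m$, (ii) implies (iii). Assume (iii), and let $n-m>d$. Lemma \ref{inductive}(iii), for $V=Ae_m$, $N_0=m+d$, and $k=n-m-1$, says that $\mu_{m,n}$ is bijective.
\end{proof}

Next we allow the stable range to be arbitrary. Quotients of category algebras are understood to preserve the idempotents $e_n$.

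\begin{theorem}\label{criterion}
A category algebra $A$ is $d$-stable if and only if each $Ae_m$ is $d$-step centrally stable, that is, satisfies (a) and (b) of Theorem \ref{main} for some $N_0$ depending on $m$.

If $A$ is generated in degrees $\leqslant d$, and $J$ is the kernel of $\cov{d}\to A$, then the following are equivalent:

(i) $A$ is $d$-stable;

(ii) each $\cov{d}$-module $Je_m$ is generated in finite degrees;

(iii) $A=B'/J'$, where $B'$ is a category algebra presented in degrees $\leqslant d$ and each $B'$-module $J'e_m$ is generated in finite degrees.
\end{theorem}
\begin{proof}
Suppose that $Ae_0,\ldots,Ae_N$ are $d$-step centrally stable from $N_0$. The functors $C^k_n$ are right exact and commute with direct sums. By Lemma \ref{inductive}(iii), every module presented on $[0,N]$ is then $d$-step centrally stable from $N_0$. This proves the first statement.

Let $B=\cov{d}$ and $N\geqslant m$. By right exactness, the functor $L_{[0,N]}$ over $B$ sends $Ae_m=Be_m/Je_m$ to the quotient of $Be_m$ by the submodule generated by the elements of $Je_m$ in degrees $\leqslant N$. So $\prd_B(Ae_m)\leqslant N$ if and only if $Je_m$ is generated in degrees $\leqslant N$. Corollary \ref{generated case} now shows that (i) and (ii) are equivalent. Clearly (ii) implies (iii).

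Assume (iii). Then $Ae_m$ is presented in finite degrees over $B'$. By Theorem \ref{converse}, for large $M$ the $B'$-module $(Ae_m)_{\geqslant M}$ is presented on $[M,M+d-1]$. Applying $A\otimes_{B'}(-)$ to such a presentation shows that the same is true over $A$. This gives (i).
\end{proof}

In the setting of Gan and Li, the criterion takes the following form.

\begin{corollary}\label{asymptotic}
Suppose that $A=\wA/\wI$ is generated in degree $1$, and consider the equality
\begin{equation}\label{ideal}
\wI(m,n)=\wA(n-1,n)\,\wI(m,n-1)+\wI(n-d,n)\,\wA(m,n-d).
\end{equation}
The ideal of relations is generated in degrees $\leqslant d$ if and only if \eqref{ideal} holds for all $m$ and all $n\geqslant m+d$. The algebra $A$ is $d$-stable if and only if, for each $m$, it holds for all sufficiently large $n$.
\end{corollary}
\begin{proof}
For $n\geqslant m+d$, the kernel of $\wA(m,n)\to\cov{d}(m,n)$ is
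\[
\sum_{s=m}^{n-d}\wA(s+d,n)\,\wI(s,s+d)\,\wA(m,s),
\]
by Remark \ref{comparison}. The terms with $s<n-d$ lie in $\wA(n-1,n)\wI(m,n-1)$. Hence \eqref{ideal} is equivalent to $J(m,n)=\cov{d}(n-1,n)J(m,n-1)$. Since $J(m,n)=0$ for $n\leqslant m+d$, this holds for all $n\geqslant m+d$ exactly when $Je_m=0$. It holds for all large $n$ exactly when $Je_m$ is generated in finite degrees.
\end{proof}

\subsection{Two objects suffice}
When $A$ is generated in degree $1$, the objects in the interior of an interval can be omitted.

\begin{proposition}\label{two objects}
Suppose that $A$ is generated in degree $1$, that $V$ is generated in degrees $\leqslant M$, and that $0\leqslant M\leqslant N$. Then $(L_{\{M,N\}}V)_n\to(L_{[M,N]}V)_n$ is bijective for all $n\geqslant N$.

In particular, if a module $V$ is $d$-step centrally stable from $N_0$, then
\begin{equation}\label{two}
(L_{\{M,N\}}V)_n\cong V_n\quad\mbox{ for all } n\geqslant N,
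\end{equation}
provided that $M\geqslant N_0$ and $N\geqslant M+d-1$.
\end{proposition}
\begin{proof}
The map $P=L_{\{M\}}V\to V_{\geqslant M}$ is surjective; let $K$ be its kernel. Suppose that $\{M,N\}\subseteq S\subseteq[M,N]$. Then $L_SP=P$, so right exactness gives $L_SV=P/\sum_{s\in S}AK_s$. For $n\geqslant N\geqslant s$ we have $A(s,n)=A(N,n)A(s,N)$. Therefore $(L_SV)_n=P_n/A(N,n)K_N$, which does not depend on $S$.

A module which is $d$-step centrally stable from $N_0$ is generated in degrees $\leqslant N_0$, since $\ep^d_n$ is surjective for $n>N_0$. So \eqref{two} follows from Lemma \ref{inductive}(ii) and (iii).
\end{proof}

\subsection{Examples}
A graded $R$-algebra $E$ defines a category algebra by the rule $A(m,n)=E_{n-m}$.

\begin{example}\label{curve}
Let $2\leqslant d<r$ and $E=R[x,y]/(x^r-y^r)$, with $x$ and $y$ of degree $1$. Then $B=\cov{d}$ comes from $R[x,y]$, and $\prd_B(Ae_m)=m+r$. Thus $A$ is $2$-stable, although it is not presented in degrees $<r$. Taking $r=d+1$ shows that $m+d$ cannot be replaced by $m+d+1$ in Theorem \ref{converse}(iii).
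\end{example}

\begin{example}
Let $E=R[x,y]/(y^2)$, with $x$ of degree $1$ and $y$ of degree $d+1$. Then $\cov{d}$ comes from $R[x]$. The module $Ae_0$ satisfies condition (a) of Theorem \ref{main} for $N_0\geqslant d+1$, but it never satisfies (b). So (b) cannot be omitted.
\end{example}

\begin{example}\label{quotients}
Let $R$ be noetherian. The algebras of the categories $\FI_a$, $\OI_a$, and $\FS^{\op}$ are quadratic; see \cite[Section 5.2]{GL} and Example \ref{FS} below. Their finitely generated modules are noetherian by \cite{SS}. By Theorem \ref{criterion}(iii), every quotient of one of these algebras is $2$-stable, whatever the degrees of its relations.
\end{example}

\section{Twisted commutative algebras}\label{tca}

\subsection{Notations and definitions}
Fix a braided strict monoidal groupoid whose monoid of objects is $\Z_+$ and which has no morphisms between distinct objects. Let $G_n$ be the automorphism group of $n$, and assume that $G_0$ is trivial. The sequences $X=(X_n)$ of $RG_n$-modules form a braided monoidal category under the convolution product
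\[
(X*Y)_n=\bigoplus_{i+j=n}RG_n\otimes_{R[G_i\times G_j]}(X_i\otimes_RY_j),
\]
which is right exact in each variable. We denote the braiding by $c$, and regard $X_n$ as a sequence concentrated in degree $n$.

Let $E$ be an algebra in this category with $E_0=R$. We assume that $E$ is commutative, meaning that its multiplication is unchanged by precomposition with $c_{E,E}$. For $G_n=S_n$, such an $E$ is a twisted commutative algebra. For trivial groups, it is an ordinary commutative graded algebra.

The left $E$-modules $E*RG_m$ represent the functors $V\mapsto V_m$. Left $E$-modules are therefore the same as modules over the category algebra $A=A_E$ given by
\[
A(m,n)=\Hom_E(E*RG_n,E*RG_m)=E_{n-m}*RG_m.
\]
For $G_n=S_n$, this is the algebra of \cite[Remark 5.5]{GL}. We have $Ae_m=E*RG_m$ and $A(s,n)\otimes_{RG_s}V_s=E_{n-s}*V_s$. By \eqref{explicit}, the module $C^k_n(V)$ is generated by the images of maps $\lambda_i:E_i*V_{n-i}\to C^k_n(V)$, for $1\leqslant i\leqslant k$, subject only to the relations
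\begin{equation}\label{lambda}
\lambda_i(a*bv)=\lambda_{i+j}(ab*v)\qquad(i,j\geqslant 1,\ i+j\leqslant k).
\end{equation}
Here \eqref{lambda} abbreviates an equality of two maps defined on $E_i*E_j*V_{n-i-j}$.

Write $D_k=D(0,k)$, $\mu_k=\mu_{0,k}:D_k\to E_k$, and $Q_k=Q(0,k)$. Then $\mu_{s,s+k}$ is obtained by applying $(-)*RG_s$ to $\mu_k$, and the top map in Lemma \ref{key} is
\[
\mu_k*1:D_k*V_s\longrightarrow E_k*V_s.
\]
So $A_E$ is generated (respectively, presented) in degrees $\leqslant r$ if and only if $\mu_k$ is surjective (respectively, bijective) for $k>r$. In that case we say the same of $E$.

Let $g(E)$ be the least $g\geqslant 1$ such that $E$ is generated in degrees $\leqslant g$. For a module $V$, let $h(V)$ be the least $h\geqslant 1$ such that
\begin{equation}\label{h}
V_n=E_1V_{n-1}+\cdots+E_hV_{n-h}
\end{equation}
for all large $n$, where $E_lV_{n-l}$ is the image of $E_l*V_{n-l}$. Either number may be infinite. If $V$ is generated in finite degrees, then $h(V)\leqslant g(E)$. This applies in particular when $V$ is $r$-step centrally stable for some $r$.

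\subsection{Reducing the number of steps}
Commutativity makes the relations of high degree redundant, in the following sense.

\begin{lemma}\label{absorb}
Suppose that $E$ is generated in degrees $\leqslant g$. Let $h\geqslant 1$, let $g+h<k\leqslant n$, and put $s=n-k$. If $V_s=\sum_{l=1}^hE_lV_{s-l}$, then $C^{k-1}_n(V)\to C^k_n(V)$ is bijective.
\end{lemma}
\begin{proof}
The map is surjective by Lemma \ref{key}. Let $F=\bigoplus_{i=1}^gE_i*E_{k-i}$. Since $E_1,\ldots,E_g$ generate $E$, the maps $F\to D_k\to E_k$ are both surjective. Let $\nu$ be their composite, and let $Z=\ker\nu$. By right exactness, the kernel of $\mu_k*1$ is the image of $Z*V_s$. By Lemma \ref{key} and the assumption on $V_s$, it suffices to show, for $1\leqslant l\leqslant h$, that the map
\[
\psi:F*E_l*V_{s-l}\longrightarrow D_k*V_s\stackrel{\theta}{\longrightarrow} C^{k-1}_n(V)
\]
vanishes on the image of $Z*E_l*V_{s-l}$.

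Consider the summand $E_i*E_{k-i}*E_l*V_{s-l}$, and denote its four arguments by $a,b,x,v$. Since $i+l\leqslant g+h\leqslant k-1$, the relations \eqref{lambda} of $C^{k-1}_n(V)$ and the commutativity of $E$ give
\begin{align*}
\psi(a*b*x*v)&=\lambda_i(a*bxv)=\lambda_i(a*xbv)=\lambda_{i+l}(ax*bv)\\
&=\lambda_{i+l}(xa*bv)=\lambda_l(x*abv).
\end{align*}
The two interchanges of letters stand for the braidings $c_{E_{k-i},E_l}$ and $c_{E_i,E_l}$. By the hexagon axiom, together they give $c_{E_i*E_{k-i},E_l}$. Writing $\rho$ for the action of $E_k$ on $V_{s-l}$, and using the naturality of $c$, we obtain
\begin{align*}
\psi&=\lambda_l\circ(1*\rho)\circ(1*\nu*1)\circ(c_{F,E_l}*1)\\
&=\lambda_l\circ(1*\rho)\circ(c_{E_k,E_l}*1)\circ(\nu*1*1).
\end{align*}
The last expression vanishes on the image of $Z*E_l*V_{s-l}$.
\end{proof}

\begin{theorem}\label{collapse}
Suppose that $E$ is generated in degrees $\leqslant g$, and that $V$ satisfies \eqref{h} for all $n>t$, where $g,h\geqslant 1$ and $t\in\Z_+$. If $V$ is $r$-step centrally stable from $N_0$ for some $r\geqslant g+h$, then $V$ is $(g+h)$-step centrally stable from $\max\{N_0,t+r\}$.
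\end{theorem}
\begin{proof}
Let $n>\max\{N_0,t+r\}$. For $g+h<k\leqslant r$ we have $n-k>t$. Lemmas \ref{absorb} and \ref{inductive}(iii) give $C^{g+h}_n(V)\cong C^r_n(V)\cong V_n$. Now apply Corollary \ref{generated case}.
\end{proof}

The range is attained by the module $Ae_0$ of Example \ref{curve}, where $g=h=1$ and $t=N_0=0$.

\begin{corollary}\label{finite presentation}
The following are equivalent:

(i) the $E$-module $E$ is $r$-step centrally stable for some $r$;

(ii) the algebra $E$ is presented in degrees $\leqslant r$ for some $r$;

(iii) $g(E)$ is finite, and $A_E$ is $(g(E)+h(E))$-stable.
\end{corollary}
\begin{proof}
Assume (i). For large $n$, the bijection $\ep^r_n$ factors as
\[
C^r_n(E)\longrightarrow C^{n-1}_n(E)=D_n\stackrel{\mu_n}{\longrightarrow}E_n.
\]
So $\mu_n$ is surjective for large $n$, and $g(E)$ is finite. We may increase $r$ so that $r\geqslant g(E)$. The first map is then surjective by Lemma \ref{key}, so $\mu_n$ is bijective for large $n$. This proves (ii).

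Assume (ii). By Theorem \ref{converse}, each $Ae_m=E*RG_m$ is $r$-step centrally stable for all large $r$. Also $h(Ae_m)\leqslant h(E)\leqslant g(E)<\infty$. Theorems \ref{collapse} and \ref{criterion} give (iii). Finally, (iii) implies (i) because $E=Ae_0$.
\end{proof}

\subsection{The optimal number of steps}
A module which vanishes in all large degrees is $1$-step centrally stable. For all other modules over a twisted commutative algebra over a field, the bound of Theorem \ref{collapse} is exact.

\begin{theorem}\label{exact}
Let $R$ be a field, and let $E$ be a twisted commutative algebra with $E_0=R$. Let $V$ be an $E$-module which is nonzero in infinitely many degrees and is $r$-step centrally stable for some $r$. Then $g(E)$ is finite, and $V$ is $d$-step centrally stable if and only if $d\geqslant g(E)+h(V)$.

Consequently, if $E$ is nonzero in infinitely many degrees, then $A_E$ is $d$-stable if and only if the algebra $E$ is presented in finite degrees and $d\geqslant g(E)+h(E)$.
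\end{theorem}
\begin{proof}
By Theorem \ref{main}(b), we have $Q_k*V_s=0$ for $k>r$ and all large $s$. Since $R$ is a field, $Q_k=0$ for $k>r$. Hence $g=g(E)$ and $h=h(V)$ are finite. By \eqref{h} we have $E\neq E_0$, so $Q_g\neq 0$. Theorem \ref{collapse}, after increasing $r$ if necessary, shows that $V$ is $d$-step centrally stable for $d\geqslant g+h$.

It remains to exclude $d=g+h-1$. Put
\[
\overline V_s=V_s\Big/\sum_{l=1}^{h-1}E_lV_{s-l}.
\]
There are infinitely many $s$ with $\overline V_s\neq 0$: for $h>1$ by the minimality of $h$, and for $h=1$ by the assumption on $V$. Take any such $s$ for which $V_s=\sum_{l=1}^hE_lV_{s-l}$, and let $n=s+g$. We show that $\ep^d_n$ is not injective.

Define $\pi:C^d_n(V)\to Q_g*\overline V_s$ by letting $\pi\lambda_g$ be the natural projection and $\pi\lambda_i=0$ for $i\neq g$. This is well defined, because both sides of \eqref{lambda} are sent to zero. For the right side, a product of elements of positive degrees vanishes in $Q_g$. For the left side, $i=g$ forces $1\leqslant j\leqslant h-1$, so $bv$ vanishes in $\overline V_s$.

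Now regard sequences of representations of the symmetric groups as functors on finite sets and bijections. With $\Omega=\{1,\ldots,n\}$, we have
\begin{equation}\label{subsets}
Q_g*\overline V_s=\bigoplus_{Y\subseteq\Omega,\ |Y|=g}Q(Y)\otimes_R\overline V(\Omega\setminus Y).
\end{equation}
By the choice of $s$, there are a decomposition $\Omega=Y\sqcup Y'\sqcup Y''$ with $|Y|=g$ and $|Y'|=h$, and elements $y\in E(Y)$, $z\in E(Y')$, $v\in V(Y'')$, such that $y$ is nonzero in $Q(Y)$ and $zv$ is nonzero in $\overline V(Y'\sqcup Y'')$. Since $g,h\leqslant d$, we may form
\[
\xi=\lambda_g(y\otimes zv)-\lambda_h(z\otimes yv)\in C^d_n(V).
\]
Commutativity gives $\ep^d_n(\xi)=0$. The map $\pi$ sends the first term of $\xi$ to a nonzero element of the summand of \eqref{subsets} indexed by $Y$. It sends the second term to zero if $h\neq g$, and into the summand indexed by $Y'\neq Y$ if $h=g$. Hence $\xi\neq 0$.

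The last statement follows by taking $V=E$ and using Corollary \ref{finite presentation}.
\end{proof}

\subsection{Examples}
If $R$ is noetherian and a twisted commutative algebra $E$ is generated by $a$ elements of degree $1$, then $A_E$ is a quotient of the algebra of $\FI_a$. It is therefore $2$-stable by Example \ref{quotients}. Whether finitely many generators of higher degree force $E$ to be presented in finite degrees is a noetherianity question which we do not address.

For any groupoid as above, let $E_n=R$ be the trivial representation, with the evident multiplication. Then $A_E$ is the algebra of the category with $\Hom(m,n)=G_n/G_{n-m}$. This construction includes all the stability categories of \cite{Patzt}. Let $H_n\subseteq G_n$ be the subgroup generated by the images of the groups $G_i\times G_{n-i}$ for $0<i<n$.

\begin{corollary}\label{groups}
Over this category, a module which is $d$-step centrally stable for some $d$ is $2$-step centrally stable. Moreover, the following are equivalent:

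(i) the constant module is $d$-step centrally stable for some $d$;

(ii) $H_n=G_n$ for all large $n$;

(iii) every module presented in finite degrees is $2$-step centrally stable.
\end{corollary}
\begin{proof}
We have $g(E)=1$, so the first statement follows from Theorem \ref{collapse}. For $n\geqslant 2$, the module $D_n$ is the quotient of $\bigoplus_{0<i<n}R[G_n/(G_i\times G_{n-i})]$ which identifies, for each element of $G_n$, its cosets in the different summands. Thus $D_n=R[G_n/H_n]$, and $\mu_n$ is bijective if and only if $H_n=G_n$. Now apply Corollary \ref{finite presentation}.
\end{proof}

These conditions can fail. Let $G_n$ be the semidirect product of $S_n$ with the group of $\Z/2$-valued functions on the nonempty subsets of $\{1,\ldots,n\}$. Extension of functions by zero and block permutations define a symmetric monoidal structure. Evaluation at the full set is a surjective homomorphism $G_n\to\Z/2$ which is trivial on $H_n$.

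\section{Necessary and sufficient conditions}\label{conditions}

\subsection{Factorizations}
Let $\cC$ be a category with set of objects $\Z_+$ and no morphisms $m\to n$ for $m>n$. Let $A=A_\cC$ be the algebra of its linearization. In \cite[Proposition 5.2]{GL} there is a combinatorial condition which is sufficient, but not necessary, for the relations of $A$ to be generated in degrees $\leqslant d$. We give conditions which are both necessary and sufficient. The link between relations and the connectivity of factorizations is classical for monoid algebras \cite{LS}.

For $\phi:m\to n$ and $k\geqslant 1$, let $\cF_k(\phi)$ be the following category. Its objects are the pairs $(\alpha,\beta)$ with $\beta:m\to s$, $\alpha:s\to n$, $\alpha\beta=\phi$, and $n-k\leqslant s<n$. A morphism $(\alpha,\beta)\to(\alpha',\beta')$ is a morphism $\gamma$ of $\cC$ with $\alpha=\alpha'\gamma$ and $\beta'=\gamma\beta$. Connected categories are understood to be nonempty.

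\begin{proposition}\label{connected}
(i) The algebra $A_\cC$ is presented in degrees $\leqslant d$ if and only if $\cF_d(\phi)$ is connected for every $\phi$ of degree $>d$.

(ii) The algebra $A_\cC$ is $d$-stable if and only if, for each $m$, there is an $M\geqslant m$ such that $\cF_k(\phi)$ is connected for all $\phi:m\to n$ and all $k$ with $d\leqslant k\leqslant n-M$. If $A_\cC$ is generated in degrees $\leqslant d$, it suffices to consider $k=d$.

In particular, neither property depends on $R$.
\end{proposition}
\begin{proof}
By \eqref{explicit}, the $R$-module $C^k_n(Ae_m)$ is free on the set of connected components of the categories $\cF_k(\phi)$, for $\phi:m\to n$. The map $\ep^k_n$ sends each component of $\cF_k(\phi)$ to $\phi$. So it is bijective if and only if all these categories are connected. Part (ii) now follows from Theorem \ref{criterion}, Lemma \ref{inductive}(iii), and Corollary \ref{generated case}.

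The condition in (i) is necessary by Theorem \ref{converse}. Conversely, suppose that it holds. Every $\phi$ of degree $>d$ is then a composite of two morphisms of positive degrees, so $A$ is generated in degrees $\leqslant d$. By Corollary \ref{generated case}, each $Ae_m$ is $d$-step centrally stable from $m+d$. Apply Theorem \ref{converse} again.
\end{proof}

\subsection{Undecidability}
A monoid presentation is \emph{homogeneous} if the two sides of each relation have the same length. As in \cite[Example 4.4]{GL}, a monoid $\Pi$ with such a presentation defines a category: the morphisms $m\to n$ are the elements of length $n-m$, and composition is multiplication. Denote its algebra by $A_\Pi$.

For a finite presentation, the hypothesis of Gan and Li is decidable, since one need only test whether each longer relation follows from those of length $\leqslant d$. Their conclusion is not.

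\begin{theorem}\label{undecidable}
Fix integers $2\leqslant d<r$. Consider finite homogeneous monoid presentations having one relation of length $r$ and all other relations of length $2$. There is no algorithm which decides, from such a presentation of $\Pi$, whether $A_\Pi$ is $d$-stable. Moreover, among the presentations for which $A_\Pi$ is $d$-stable, the least $N_0$ from which $A_\Pi e_0$ is $d$-step centrally stable is not bounded by any computable function of the presentation.
\end{theorem}
\begin{proof}
The word problem for finitely presented semigroups is undecidable \cite{Post}. Introduce a generator for each nonempty prefix of the words in an instance of this problem, and identify generators which are declared to be equal. This reduces the word problem to the following one. Given a semigroup $\Sigma$ with a finite generating set $X$ and defining relations of the form $ab=c$ with $a,b,c\in X$, and given $p,q\in X$, decide whether $p=q$ in $\Sigma$.

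Let $\Pi'$ be the monoid generated by $X'=X\sqcup\{t,z,\#\}$ with the relations
\begin{align*}
ab&=ct &&\mbox{for each defining relation $ab=c$ of $\Sigma$},\\
at&=ta &&\mbox{for each } a\in X,\\
za&=tz &&\mbox{for each } a\in X'.
\end{align*}
Let $\Pi$ be its quotient by the relation $\#pz^{r-2}=\#qz^{r-2}$. If $A=A_\Pi$, then $\cov{d}=A_{\Pi'}$ by Remark \ref{comparison}. We show that $A$ is $d$-stable if and only if $p=q$ in $\Sigma$.

Suppose that $p=q$ in $\Sigma$. If a word $u'$ in $X$ is obtained from $u$ by one substitution $ab\mapsto c$, then $u=u't$ in $\Pi'$. Following a chain of such substitutions and their inverses, we get $pt^i=qt^j$ in $\Pi'$ for some $i$ and $j$; comparing lengths gives $i=j$. For a word $w$ in $X'$ of length $\ell$, we have $zw=t^\ell z$. Hence, if $\ell\geqslant i$, then
\[
\#pz^{r-2}w=\#pt^{r-3+\ell}z=\#qt^{r-3+\ell}z=\#qz^{r-2}w\quad\mbox{ in }\Pi'.
\]
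The kernel $J$ of $A_{\Pi'}\to A_\Pi$ is spanned by the elements $u(\#pz^{r-2}-\#qz^{r-2})w$. So $Je_m$ is generated in degrees $<m+r+i$, and $A$ is $d$-stable by Theorem \ref{criterion}.

Suppose now that $p\neq q$ in $\Sigma$. Let $\Sigma^1$ be $\Sigma$ with an identity adjoined. Let $X$ act on $\Sigma^1$ by left multiplication, let $t$ act as the identity, and let $z$ and $\#$ act as the constant map with value $1$. All the relations of $\Pi$ are satisfied. For $j\geqslant 1$, the words $pz^j$ and $qz^j$ act as the constant maps with values $p$ and $q$, so they are distinct in $\Pi$.

Let $n\geqslant r$, and let $\phi:0\to n$ be the element $\#pz^{n-2}=\#qz^{n-2}$. For an object $(\alpha,\beta)$ of $\cF_d(\phi)$, the length of $\alpha$ lies in $[1,d]$. Any two words representing $\alpha$ are therefore related by the quadratic relations alone, and no side of a quadratic relation begins with $\#$. So if one word for $\alpha$ begins with $\#$, then all do, and $\alpha=\#\alpha_1$ for a unique $\alpha_1\in\Pi$. In this case put $f(\alpha,\beta)=\alpha_1\beta$; otherwise put $f(\alpha,\beta)=\infty$.

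If $\gamma:(\alpha,\beta)\to(\alpha',\beta')$ is a morphism, then $\alpha=\alpha'\gamma$ begins with $\#$ exactly when $\alpha'$ does, and then $\alpha_1\beta=\alpha'_1\gamma\beta=\alpha'_1\beta'$. Thus $f$ is constant on connected components. It takes different values at $(\#,pz^{n-2})$ and $(\#,qz^{n-2})$. Hence $\cF_d(\phi)$ is disconnected for every $n\geqslant r$, and $A$ is not $d$-stable by Proposition \ref{connected}.

Finally, suppose that $N_0$ had a computable bound. Choose $n\geqslant r$ larger than this bound. Then $p=q$ in $\Sigma$ if and only if the finite category $\cF_d(\#pz^{n-2})$ is connected, and the word problem would be decidable.
\end{proof}

\subsection{Examples}

\begin{example}\label{FS}
A morphism $\phi:m\to n$ of $\FS^{\op}$ is a surjection $\{1,\ldots,n\}\to\{1,\ldots,m\}$. If $n-m>2$, then $\cF_2(\phi)$ is equivalent to the nonempty poset of partitions of $\{1,\ldots,n\}$ into $n-1$ or $n-2$ blocks which refine the fibers of $\phi$. Each partition with $n-2$ blocks is refined by one with $n-1$ blocks. Two distinct partitions with $n-1$ blocks have a common coarsening in this poset. Hence $\FS^{\op}$ is quadratic, as stated in \cite{GL}.

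The sufficient condition of \cite[Proposition 5.2]{GL} does not hold here with $d=2$: the partitions $12|34$ and $13|24$ have no common refinement with three blocks.
\end{example}

\begin{example}
The algebra of the plactic monoid is $3$-stable by \cite[Example 4.4 and Theorem 4.5]{GL}. If the alphabet has two letters $x<y$, then it is not $2$-stable. Indeed, there are no relations of length $2$, so the first letter of $\alpha$ is constant on each component of $\cF_2(\phi)$. This category is therefore disconnected for $\phi=xyx^j=yx^{j+1}$, for every $j\geqslant 1$.
\end{example}

\begin{example}
The noetherian property implies that finitely generated modules are centrally stable \cite[Corollary 3.3]{GL}. It does not imply $d$-step central stability for any $d$, even if the category is generated in degree $1$, has finite morphism sets, and has only monomorphisms.

Let $n_0=0$ and $n_{j+1}=n_j+j+2$. Form a graded poset from a chain $p_0<p_1<\cdots$, with $p_j$ of rank $n_j$, by inserting between $p_j$ and $p_{j+1}$ two mutually incomparable chains, each with one element of every intermediate rank. Up to isomorphism, the lower interval $\{y\mid y\leqslant x\}$ depends only on the rank $n$ of $x$; call it $P_n$. Let $\Hom_\cC(m,n)$ be the set of isomorphisms from $P_m$ onto lower intervals of $P_n$. This category has the three properties just listed.

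If $m\leqslant n_j\leqslant n$, then every morphism $n\to n+1$ induces a bijection of finite sets $\Hom_\cC(m,n)\to\Hom_\cC(m,n+1)$. After choosing one such morphism for each $n$, a submodule of $Ae_m$ gives, in large degrees, an ascending chain of submodules of a fixed free $R$-module of finite rank. So all finitely generated $A$-modules are noetherian when $R$ is.

On the other hand, let $\phi$ be the unique morphism $0\to n$. The category $\cF_d(\phi)$ is equivalent to the poset of elements of $P_n$ with rank in $[n-d,n-1]$. This poset has two components if $n=n_{j+1}$ and $j+2>d$. Hence the constant module $Ae_0$ is not $d$-step centrally stable for any $d$.
\end{example}

\begin{remark}
The description by two objects does survive in such examples. Suppose that $A$ is generated in degree $1$ and that its finitely generated modules are noetherian. If $V$ is finitely generated in degrees $\leqslant M$, then $V_{\geqslant M}$ is finitely presented. By Proposition \ref{two objects}, the isomorphism \eqref{two} holds for every $N\geqslant\max\{M,\prd_A(V_{\geqslant M})\}$.
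\end{remark}

\end{document}
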